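\documentclass[aip,jmp,preprint]{revtex4-1}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{A Short Proof of the Newtonian Geodesic Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Weatherall [J. Math. Phys. \textbf{52}, 032502 (2011)] showed that, in geometrized Newtonian gravitation, a curve is a timelike geodesic if each of its neighborhoods contains a free massive body. We give a short proof of this theorem. One flux identity shows that a thin body is present along the whole curve, and two integrations by parts show that the curve does not accelerate. We also show by example that the theorem's curvature hypothesis cannot be omitted.
\end{abstract}
\maketitle

\section{Introduction}\label{sec-intro}

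According to the geodesic principle, the worldline of a free massive test particle is a timelike geodesic. Geroch and Jang\cite{GJ} derived this principle in General Relativity (GR) by asking which curves admit conserved matter, subject to an energy condition, in every one of their neighborhoods. Weatherall answered the same question for geometrized Newtonian gravitation, or Newton-Cartan theory.

\begin{thm}[Weatherall\cite{W}]\label{original}
Consider an oriented, simply connected classical spacetime $(M,t_a,h^{ab},\nabla)$ with $R^{ab}{}_{cd}=\mathbf{0}$, and a smooth imbedded curve $\gamma:I\to M$. Assume that for each open $O\supseteq\gamma[I]$ there is a smooth symmetric field $T^{ab}$ on $M$ such that
\begin{enumerate}
\item $T^{ab}t_at_b>0$ wherever $T^{ab}\neq\mathbf{0}$ (the mass condition);
\item $\nabla_aT^{ab}=\mathbf{0}$ (the conservation condition);
\item the support of $T^{ab}$ lies in $O$; and
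\item $T^{ab}$ is not identically zero.
\end{enumerate}
Then $\gamma$ is timelike and, up to reparametrization, a geodesic.
\end{thm}

The original proof, which is the only one we know of, is modeled on that of Geroch and Jang. It develops tensor-valued integration, momentum and angular momentum fields, and center-of-mass worldlines in flat spacetime. It then constructs a flat derivative operator agreeing with $\nabla$ along a timelike curve, and estimates the failure of conservation relative to that operator. Spacelike curves, bounded and unbounded, and curves of mixed type each receive a further argument. In GR, Geroch and Weatherall\cite{GW} have since found a direct route through distributions. That route relies on the dominant energy condition, which bounds momentum and stress by energy density. The mass condition supplies no such bound.

The proof given here is simpler in three respects: (1) a single flux identity, valid for any curve, takes the place of the division into cases; (2) the only integrals are of scalars and differential forms, and angular momentum never appears; and (3) the conservation condition is used exactly, for $\nabla$ itself, so there is no error term to estimate.

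Several ingredients are borrowed. That a body's center of mass accelerates according to the mass-weighted average of the field is classical; it is recalled in the introduction of Ref.~\onlinecite{GW}. Our coordinates are those of a rigid, non-rotating frame, as in Trautman's recovery theorem.\cite{Trautman,Malament} Weatherall\cite{W} already excludes spacelike curves by combining mass conservation with a neighborhood whose duration shrinks at infinity. Our contribution is to adapt that device to an arbitrary curve, after which the classical center-of-mass calculation suffices.

Section \ref{sec-prelim} fixes terminology, section \ref{sec-main} proves the theorem, and section \ref{sec-discussion} examines its hypotheses. The appendix constructs the coordinates and verifies an example that is used only in the discussion.

\section{Preliminary definitions}\label{sec-prelim}

A \emph{classical spacetime}\cite{Malament} $(M,t_a,h^{ab},\nabla)$ consists of a connected four-manifold $M$, a nowhere vanishing field $t_a$, a symmetric field $h^{ab}$ of signature $(0,1,1,1)$ with $h^{ab}t_b=\mathbf{0}$, and a torsion-free derivative operator with $\nabla_at_b=\mathbf{0}$ and $\nabla_ah^{bc}=\mathbf{0}$. All of these are smooth. Note that $t_a$ is closed. A vector $\xi^a$ is \emph{timelike} if $t_a\xi^a\neq0$ and \emph{spacelike} otherwise. The spacelike vectors are those of the form $h^{ab}\sigma_b$, and $h^{ab}$ gives them an inner product. We write $R^{ab}{}_{cd}=h^{bn}R^a{}_{ncd}$.

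\begin{defn}
A \emph{body} is a smooth symmetric field $T^{ab}$, not identically zero, that satisfies the mass and conservation conditions. Its \emph{mass current} is $p^a=T^{ab}t_b$ and its \emph{mass density} is $\rho=p^at_a$.
\end{defn}

Thus $\nabla_ap^a=0$ and $\rho\geq0$, and $\rho>0$ exactly where $T^{ab}\neq\mathbf{0}$.

If $M$ is oriented, it has a volume form $\epsilon$ taking the value $1$ on every positively oriented frame that consists of a vector with $t_a\xi^a=1$ and three orthonormal spacelike vectors. Parallel transport preserves such frames, so $\nabla\epsilon=\mathbf{0}$. The mass flux form $\omega_{bcd}=p^a\epsilon_{abcd}$ of a body therefore satisfies, for every smooth function $f$,
\begin{equation}\label{div}
d(f\omega)=\nabla_a(fp^a)\,\epsilon=(p^a\nabla_af)\,\epsilon .
\end{equation}

Besides Stokes' theorem, we use two textbook facts. First, a vector bundle with a flat connection locally has a basis of parallel sections. Second, an imbedded curve $\gamma:\mathbb{R}\to M$ has an open neighborhood diffeomorphic to $\mathbb{R}\times\mathbb{R}^3$, with $\gamma(s)$ corresponding to $(s,0)$. The latter is the tubular neighborhood theorem,\cite{Hirsch} since vector bundles over $\mathbb{R}$ are trivial.

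\section{The geodesic principle}\label{sec-main}

We need one lemma, which puts the conservation condition in its familiar Newtonian form. Its short proof is in the appendix. The indices $i,j$ run over $1,2,3$, and the index $0$ refers to $t$.

\begin{lem}\label{coords}
Suppose that $R^{ab}{}_{cd}=\mathbf{0}$ and that a smooth imbedded curve $\gamma:\mathbb{R}\to M$ is timelike at a point $o$. There are coordinates $(t,x^1,x^2,x^3)$ centered at $o$ in which $t_a=\nabla_at$, the curve is the set $x=0$, and all Christoffel symbols vanish except possibly $A^i=\Gamma^i_{00}$. In these coordinates the curve, parametrized by $t$, has acceleration $A^i(t,0)\,\partial_i$, and every body satisfies
\begin{equation}\label{euler}
\partial_t\rho+\partial_jp^j=0,\qquad
\partial_tp^i+\partial_jT^{ij}=-\rho A^i .
\end{equation}
\end{lem}

We now prove Theorem \ref{original}, leaving out its topological hypotheses, which will not be needed.

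\begin{thm}\label{main}
Let $\gamma:I\to M$ be a smooth imbedded curve in a classical spacetime with $R^{ab}{}_{cd}=\mathbf{0}$. If every open set containing $\gamma[I]$ contains the support of a body, then $\gamma$ is timelike and, up to reparametrization, a geodesic.
\end{thm}

\noindent\textbf{Proof.} If $I$ contains an endpoint, prolong $\gamma$ slightly past it as an imbedded curve. The hypothesis persists, because a neighborhood of the longer curve is a neighborhood of the shorter one. So we may take $I=\mathbb{R}$. Restricting to a tubular neighborhood, we may also take $M=\mathbb{R}\times\mathbb{R}^3$, with coordinates $(s,y)$, the standard orientation, and $\gamma(s)=(s,0)$. Then $t_a=\nabla_at$ for a function $t$ on $M$. Put $\tau(s)=t(\gamma(s))$ and
\[
N=\bigl\{(s,y):\ |y|<1,\ \ |t(s,y)-\tau(s)|<e^{-|s|}\bigr\},\qquad
D_s=\{s\}\times\{|y|\leq1\}.
\]
The set $N$ is an open neighborhood of the curve.

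\medskip
\noindent\textbf{Step 1:} \emph{A body supported in $N$ is non-zero somewhere on every disk $D_s$, and $\tau$ is not constant.}

Take any such body; by hypothesis there is at least one. For $s_-<s_+$ and any smooth $\chi:\mathbb{R}\to\mathbb{R}$, Eq.~\eqref{div} and Stokes' theorem give
\begin{equation}\label{flux}
\int_{D_{s_+}}\chi(t)\,\omega-\int_{D_{s_-}}\chi(t)\,\omega
=\int_{s_-\leq s\leq s_+}\chi'(t)\,\rho\,\epsilon ,
\end{equation}
since the body vanishes for $|y|\geq1$. The choice $\chi=1$ shows that $m=\int_{D_s}\omega$ does not depend on $s$.

On the non-empty open set where $\rho>0$, the function $t$ takes infinitely many values. Pick a point $q$ there such that $c=t(q)$ is neither $\lim_{s\to+\infty}\tau(s)$ nor $\lim_{s\to-\infty}\tau(s)$, should these limits exist. Then there are $s_-<s(q)<s_+$ with $|c-\tau(s_\pm)|>e^{-|s_\pm|}$, for otherwise $\tau$ would tend to $c$ at one end. In other words, $c$ lies outside the two closed intervals with centers $\tau(s_\pm)$ and radii $e^{-|s_\pm|}$.

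Choose $\chi$ so that $\chi'\geq0$, $\chi'(c)>0$, and $\chi'=0$ on both intervals. By the definition of $N$, $\chi(t)$ has the constant value $\chi(\tau(s_\pm))$ on $D_{s_\pm}\cap N$. Moreover, $\chi'(t)\rho$ is non-negative everywhere and positive at $q$. So Eq.~\eqref{flux} yields
\[
m\,\bigl[\chi(\tau(s_+))-\chi(\tau(s_-))\bigr]>0 .
\]
Hence $m\neq0$ and $\tau(s_+)\neq\tau(s_-)$, which proves both claims.

\medskip
\noindent\textbf{Step 2:} \emph{Wherever $\gamma$ is timelike, its acceleration with respect to $t$ vanishes.}

Suppose that this fails at $o=\gamma(s_0)$. Shift $t$ so that $t(o)=0$ and use the coordinates of Lemma \ref{coords}. After permuting or reversing the $x^i$, there are $\alpha,\delta>0$ such that the compact box $B=\{|t|\leq\delta,\ |x|\leq\delta\}$ lies in the chart and $A^1\geq\alpha$ on $B$.

Let $0<\eta<\delta$. Remove from $N$ the two compact sets $B\cap\{|x|\geq\eta\}$ and $D_{s_0}\setminus\operatorname{int}B$. Neither meets the curve, so some body is supported in what remains. By Step 1 it is non-zero at a point of $D_{s_0}$, and that point must lie in $\operatorname{int}B$.

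For $|t|\leq\delta$, integrate over the ball $|x|\leq\delta$ at time $t$. The body vanishes on the part where $|x|\geq\eta$, so integration by parts produces no boundary terms. By the first of Eqs.~\eqref{euler}, $\int\rho\,d^3x$ is constant. It is positive at some time, so we may rescale the body to make it $1$. Then $X(t)=\int x^1\rho\,d^3x$ satisfies $|X|\leq\eta$, and Eqs.~\eqref{euler} give
\[
X'=\int p^1\,d^3x,\qquad X''=-\int\rho A^1\,d^3x\leq-\alpha .
\]
Thus $X+\alpha t^2/2$ is concave, and
\[
\alpha\delta^2\leq2X(0)-X(\delta)-X(-\delta)\leq4\eta .
\]
Since $\eta$ can be as small as we like with $\alpha$ and $\delta$ fixed, this is a contradiction.

\medskip
\noindent\textbf{Step 3:} \emph{The curve is timelike everywhere.}

Let $\xi^a$ be the tangent to $\gamma$, so that $\tau'=t_a\xi^a$. By Step 1, the open set $\{s:\tau'(s)\neq0\}$ is non-empty. Let $J$ be one of its components. By Step 2, $\xi^a/\tau'$ is parallel along $\gamma|_J$. Extend it by parallel transport to a field $v^a$ along all of $\gamma$. The equation $\xi^a=\tau'v^a$ holds on $J$, and by continuity at any finite endpoint of $J$. But $\tau'=0$ at such an endpoint, whereas the tangent to an imbedded curve never vanishes. Therefore $J=\mathbb{R}$. So $\gamma$ is timelike, and $\gamma\circ\tau^{-1}$, whose tangent is $v^a$, is a geodesic.\hfill$\square$

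\section{Discussion}\label{sec-discussion}

Theorem \ref{original} restricts both the topology and the curvature of spacetime. The topological restrictions disappear on passing to a tube around the curve. We claim no novelty for this, since Weatherall's later statements of the theorem already omit one or both of them.\cite{W2,W3}

The curvature condition enters our proof only through Lemma \ref{coords}. It ensures that the force density in Eqs.~\eqref{euler} involves only $\rho$, the one component of $T^{ab}$ whose sign is known. Weatherall expected that the condition could be relaxed,\cite{W} and later described its removal as an open problem.\cite{W2} It cannot be removed, or even weakened to spatial flatness.

\begin{prop}\label{example}
There is a classical spacetime on $\mathbb{R}^4$, with flat spatial slices, containing a smooth imbedded timelike curve that cannot be reparametrized as a geodesic, although each of its neighborhoods contains the support of a body.
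\end{prop}

The bodies, constructed in the appendix, are spinning rings in a non-uniform Coriolis field. The mechanism is the familiar force on a current loop in a non-uniform magnetic field. In GR, the dominant energy condition forces the spin per unit mass to vanish as a body shrinks.\cite{GW,W4} The mass condition does not, and so the force survives in the limit. Theorem \ref{original} assumes no gravitational field equations, and we impose none on the example.

\appendix
\section{Remaining proofs}

\noindent\textbf{Proof of Lemma \ref{coords}.} Since $\nabla_at_b=\mathbf{0}$, the operator $\nabla$ restricts to a connection on the bundle of spacelike vectors. The condition $R^a{}_{ncd}h^{nb}=\mathbf{0}$ says that this connection is flat. So near $o$ there is a basis $e_1,e_2,e_3$ of spacelike fields with $\nabla e_i=\mathbf{0}$. These fields commute, because $\nabla$ is torsion-free.

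Near $o$, write $t_a=\nabla_at$ with $t(o)=0$, and parametrize $\gamma$ by $t$. Assign the coordinates $(t,x)$ to the point reached from $\gamma(t)$ by flowing along each $e_i$ for parameter distance $x^i$. Since $\gamma$ is timelike at $o$, the inverse function theorem shows that this defines a chart. The flows preserve $t$ and commute, so the first coordinate is the function $t$, and $\partial_i=e_i$. Since $\gamma$ is imbedded, we can shrink the chart so that the curve meets it exactly in $x=0$.

The Christoffel symbols are symmetric in their lower indices. Those with a spatial lower index vanish because $\nabla\partial_i=\mathbf{0}$, and those with upper index $0$ vanish because $\nabla_a\nabla_bt=\mathbf{0}$. Only $\Gamma^i_{00}=A^i$ remains. Hence $\nabla_{\partial_t}\partial_t=A^i\partial_i$ and $\nabla_\mu T^{\mu\nu}=\partial_\mu T^{\mu\nu}+\Gamma^\nu_{00}T^{00}$. As $T^{00}=\rho$ and $T^{0i}=p^i$, Eqs.~\eqref{euler} follow.\hfill$\square$

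\medskip
\noindent\textbf{Proof of Prop.~\ref{example}.} On $\mathbb{R}^4$, with coordinates $(t,\mathbf{x})$, take $t_a=\nabla_at$ and $h=\sum_i\partial_i\otimes\partial_i$. Let $(r,\theta,z)$ be cylindrical coordinates in space, with unit vectors $\mathbf{e}_r,\mathbf{e}_\theta,\mathbf{e}_z$. Define $\nabla$ by the Cartesian Christoffel symbols
\[
\Gamma^i_{00}=-(\mathbf{e}_z)^i,\qquad
\Gamma^i_{0j}w^j=\Gamma^i_{j0}w^j=\tfrac12(\mathbf{x}\times\mathbf{w})^i\quad\text{for all }\mathbf{w},
\]
with all others zero. This operator annihilates $t_a$, and it annihilates $h^{ab}$ because $\Gamma^i_{0j}$ is antisymmetric in $i$ and $j$. The spatial slices are flat. The line $\mathbf{x}=0$ has acceleration $-\mathbf{e}_z$, which is not proportional to its tangent, so no reparametrization makes it a geodesic.

Given a neighborhood of this line, choose a smooth $\lambda(t)>0$ such that the neighborhood contains $\{|\mathbf{x}|\leq4\lambda(t)\}$. Let $\beta$ be a smooth even function, positive on $(-1,1)$ and zero elsewhere. Put $k=\lambda''/\lambda$ and
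\begin{gather*}
\rho=\lambda^{-3}\beta(r/\lambda-2)\,\beta(z/\lambda),\qquad
\mathbf{v}=\frac{\lambda'}{\lambda}\,\mathbf{x}+\frac1r\,\mathbf{e}_\theta,\qquad
P=\int_z^\infty\zeta\,\rho(t,r,\zeta)\,d\zeta,\\
S=\rho\,(kr^2-r^{-2}-z)\,\mathbf{e}_\theta\otimes\mathbf{e}_\theta+kP\,\mathbf{e}_z\otimes\mathbf{e}_z .
\end{gather*}
Let $T^{ab}=\rho u^au^b+S^{ab}$, where $u=(1,\mathbf{v})$, extended by zero to $r=0$. Since $\beta$ is even, $P$ vanishes wherever $\rho$ does. So $T^{ab}$ is smooth, is not identically zero, satisfies the mass condition, and is supported in the given neighborhood.

The conservation condition is equivalent to the pair of equations
\[
\partial_t\rho+\operatorname{div}(\rho\mathbf{v})=0,\qquad
\rho\,\bigl(\partial_t\mathbf{v}+v^j\partial_j\mathbf{v}+\mathbf{x}\times\mathbf{v}-\mathbf{e}_z\bigr)+\operatorname{div}S=0 .
\]
The first holds because $\rho$ is an axisymmetric profile dilated by $\lambda$ at fixed mass. The second follows from
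\begin{align*}
\partial_t\mathbf{v}+v^j\partial_j\mathbf{v}&=(kr-r^{-3})\,\mathbf{e}_r+kz\,\mathbf{e}_z,\\
\mathbf{x}\times\mathbf{v}-\mathbf{e}_z&=-(z/r)\,\mathbf{e}_r,\\
\operatorname{div}S&=-\rho\,(kr-r^{-3}-z/r)\,\mathbf{e}_r-\rho kz\,\mathbf{e}_z .
\end{align*}
Thus $T^{ab}$ is a body.\hfill$\square$

\end{document}
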